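\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[Exponential kissing numbers]{Lattices of exponential kissing number in sums of normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the growth of the lattice kissing number of the $\ell_p$-sum of $n$ copies of a finite-dimensional normed space $X$. It is known to be exponential for $p>2$. We prove that it is exponential for $p=2$, and for all $p$ slightly below $2$, whenever $X$ is not Euclidean. Among these sums with $p\geq 2$, only Euclidean space remains undecided. The summands may also be different, as long as they violate the parallelogram law by a fixed amount. For every $p>1$ we obtain exponential growth if $X$ contains an isomorphic copy of $\ell_r^m$ with $r<p$ and $m$ large enough.
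\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The kissing number of a lattice in a normed space $V$ is the number of its shortest non-zero vectors. Its maximum over all lattices in $V$ is the \emph{lattice kissing number} $\kappa(V)$. Minkowski showed that $\kappa(V)\leq 3^{\dim V}-1$, with equality for the maximum norm. It is an old problem to decide for which norms $\kappa$ grows exponentially with the dimension.

For Euclidean $n$-space the Barnes--Wall lattices give a lower bound of the form $n^{c\log n}$ \cite{leech}. Exponential bounds for balls, superballs and some more general bodies were announced by Vl\u{a}du\c{t} \cite{vladut1,vladut2}, but the proofs were found to be invalid \cite{bgs}. Recently Laarhoven and Kominers obtained $\kappa(\ell_2^n)\geq e^{(2-o(1))\sqrt n}$ \cite{lk}. Bennett, Hhan, Li and Stephens-Davidowitz proved $\kappa(\ell_p^n)\geq e^{(1-o(1))\sqrt n}$ for all $p\geq 1$, and an exponential bound for each $p>2$ \cite{bhls}. They explain that their method cannot reach $\ell_p^n$ with $p\leq 2$.

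Here we consider the problem for the spaces
\[\ell_p^n(X)=X\oplus_p\dots\oplus_p X,\qquad \|(x_1,\dots,x_n)\|^p=\|x_1\|^p+\dots+\|x_n\|^p,\]
where $X$ is a finite-dimensional normed space. Their unit balls belong to the class of bodies whose packing densities were studied by Elkies, Odlyzko and Rush \cite{eor}. Since $\ell_p^n(X)$ contains $\ell_p^n$, the bounds above apply to it. To our knowledge nothing better has been published for general $X$ when $p\leq 2$.

We call $X$ \emph{$\varepsilon$-non-Euclidean} if it contains non-zero vectors $x,y$ with
\[\|x+y\|^2+\|x-y\|^2\geq 2(1+\varepsilon)\left(\|x\|^2+\|y\|^2\right).\]

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $0<c<1$ with the following property. If $X_1,\dots,X_n$ are $\varepsilon$-non-Euclidean and $2-c\leq p<\infty$, then
\[\kappa(X_1\oplus_p\dots\oplus_p X_n)\geq e^{cn}.\]
\end{theorem}

A space that is not Euclidean violates the parallelogram law \cite{jvn}. Replacing $(x,y)$ by $(x+y,x-y)$ reverses the direction of the violation, so the space is $\varepsilon$-non-Euclidean for some $\varepsilon>0$. Using \cite{bhls} for Euclidean $X$ and $p>2$, we get the following

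\begin{corollary}\label{cor:main}
Let $2\leq p<\infty$. Then $\kappa(\ell_p^n(X))=e^{\Theta(n)}$, except possibly when $p=2$ and $X$ is Euclidean.
\end{corollary}

For example, this applies to the norm $\big(\sum_i (|x_i|^r+|y_i|^r)^{2/r}\big)^{1/2}$ on $\RR^{2n}$ for every $r\geq1$ other than $r=2$. The excluded case is the classical problem for the Euclidean ball. \emph{We do not solve it}, and we obtain no new bound for $\ell_p^n$ with $p\leq 2$.

Exponents far below $2$ can be reached for suitable $X$.

\begin{theorem}\label{thm:mixed}
Let $1\leq r<p<\infty$ and $C\geq 1$. There is an integer $m$ such that $\kappa(\ell_p^n(X))=e^{\Theta(n)}$ for every $X$ containing a $C$-isomorphic copy of $\ell_r^m$.
\end{theorem}

The proofs combine the gluing and sparsification of lattices with John's theorem on contact points and the central limit theorem.

Let us describe the construction and the place where the Euclidean case is lost. Suppose that $p=2$. We start from a copy of $\ZZ^q$ whose basis vectors have norm one. We glue $k$ such copies by requiring their coordinate sums to agree. Choosing one basis vector in each copy gives $q^k$ vectors of squared norm $k$, and no vector with non-zero coordinate sum is shorter. It remains to remove the short vectors with coordinate sum zero. A random sublattice does this, and keeps many of the $q^k$ vectors, provided that the unwanted vectors are exponentially fewer. This part of the argument follows \cite{bhls}, which builds on \cite{khot,as}.

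In the Euclidean norm a signed sum of $s$ basis vectors has squared norm $s$, and there are too many unwanted vectors. For large $q$ the count is reversed if these sums have squared norm at least $(1+\gamma)s$ for all $s\geq 2$ that occur, however small $\gamma>0$ may be. Our main step is to produce such a basis inside $\ell_2^m(X)$ for an arbitrary non-Euclidean $X$. The basis vectors are independent random variables whose values are contact points of the unit ball of $X$ with its minimal ellipsoid. On a single variable the norm of $X$ agrees with the Euclidean norm of the ellipsoid. A sum of several variables leaves the cone over the contact points with positive probability, and there the norm of $X$ is larger.

The counting argument can never succeed if $p\leq 2$ and $X$ is a subspace of $L_p$ (see \S\ref{sec:positivity}). For $p=2$ these are exactly the Euclidean spaces, so there is no further obstruction. For $p<2$ we do not know whether the same holds. Appendix \ref{app:dense} shows that it does for the weaker property of local density.

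\subsection*{Notation}
Apart from $L_p=L_p[0,1]$, all normed spaces are real, non-zero and finite-dimensional. Unless stated otherwise, $1\leq p<\infty$. For $a\in\RR^q$ we write $|a|_r$ for its $\ell_r$-norm and $s(a)$ for the number of its non-zero entries. The standard basis of $\ZZ^q$ is $e_1,\dots,e_q$, and
\[A_{q-1}=\{a\in\ZZ^q \mid a_1+\dots+a_q=0\}.\]

\section{Lattices}

By a \emph{lattice} in a normed space $V$ we mean a discrete subgroup $L$, not necessarily of full rank. If $L\neq 0$, we denote by $\min(L)$ the least norm of a non-zero vector of $L$.

The value of $\kappa(V)$ does not change if only lattices of full rank are admitted. Indeed, let $W$ be the span of $L$ and let $K$ be a lattice of full rank in a complement of $W$. After scaling $K$, its non-zero vectors have distance greater than $\min(L)$ from $W$. Then $L\oplus K$ has the same shortest vectors as $L$. In particular
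\begin{equation}\label{eq:monotone}
\kappa(V)\geq\kappa(W)\geq 2
\end{equation}
for every non-zero subspace $W\subseteq V$.

The next lemma is the usual sparsification argument (cf.\ \cite{khot,as}).

\begin{lemma}\label{lem:sparse}
Let $L$ be a lattice with $N$ vectors of norm at most $R$, the zero vector included. Then $L$ has a sublattice of index at most $2N$ whose non-zero vectors all have norm greater than $R$.
\end{lemma}
\begin{proof}
Choose a prime $\ell$ with $N\leq \ell\leq 2N$. Let $B$ be the set of the $N-1$ non-zero vectors of norm at most $R$. If $\ell v\in B$ with $v\in L$, then $B$ contains $v,2v,\dots,\ell v$, which is impossible. Hence a uniformly random homomorphism $L\to\ZZ/\ell\ZZ$ vanishes on a given element of $B$ with probability $1/\ell$. As $|B|<\ell$, some homomorphism vanishes nowhere on $B$. We take its kernel.
\end{proof}

\section{Gluing lattices}\label{sec:glue}

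We fix the exponent $p$ and introduce the pieces from which our lattices are built.

\begin{definition}[Block]
A \emph{block} in $V$ is a lattice $\Lambda\subset V$ together with a homomorphism $h\colon\Lambda\to\ZZ$ such that $\|v\|\geq 1$ whenever $h(v)\neq 0$. We set
\[S_\Lambda=\{v\in\Lambda\mid h(v)=1,\ \|v\|=1\},\qquad
\theta_\Lambda(x)=\sum_{v\in\ker h}x^{\|v\|^p}\quad(0<x<1).\]
The \emph{gain} of the block at $x$ is
\[g_\Lambda(x)=\frac{x\,|S_\Lambda|}{\theta_\Lambda(x)}.\]
\end{definition}

The following proposition is a variant of the sparsification criterion of \cite{bhls}. It allows different blocks in different spaces.

\begin{proposition}\label{prop:glue}
Let $(\Lambda_j,h_j)$ be a block in $V_j$ for $j=1,\dots,k$. Then for every $0<x<1$
\[\kappa(V_1\oplus_p\dots\oplus_p V_k)\geq\prod_{j=1}^k g_{\Lambda_j}(x).\]
\end{proposition}
\begin{proof}
Consider the lattice
\[L=\{(v_1,\dots,v_k)\in\Lambda_1\times\dots\times\Lambda_k\mid h_1(v_1)=\dots=h_k(v_k)\},\]
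and let $h\colon L\to\ZZ$ be the common value. If $h(v)\neq0$, then $\|v\|^p\geq k$. On the set $S=\prod_j S_{\Lambda_j}$, which we may assume to be non-empty, we have $h=1$ and $\|v\|^p=k$.

The number $N$ of vectors $v$ in $L_0=\ker h=\prod_j\ker h_j$ with $\|v\|^p\leq k$ satisfies
\[N\leq x^{-k}\sum_{v\in L_0}x^{\|v\|^p}=x^{-k}\prod_j\theta_{\Lambda_j}(x).\]
By Lemma \ref{lem:sparse} there is a sublattice $L_0'\subseteq L_0$ of index at most $2N$ whose non-zero vectors satisfy $\|v\|^p>k$. Since $S$ lies in one coset of $L_0$, there is $v_0\in S$ such that $v_0+L_0'$ contains at least $|S|/2N$ elements of $S$.

Set $L'=L_0'+\ZZ v_0$. Its intersection with $L_0$ is $L_0'$, so $\min(L')^p=k$. The elements of $S\cap L'$ and their negatives give at least $|S|/N$ shortest vectors.
\end{proof}

\begin{corollary}\label{cor:glue}
If some $\ell_p^m(X)$ contains a block with $g_\Lambda(x)>1$ for some $x$, then $\kappa(\ell_p^n(X))=e^{\Theta(n)}$.
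\end{corollary}
\begin{proof}
Glue $\lfloor n/m\rfloor$ copies of the block and apply \eqref{eq:monotone}. The upper bound is Minkowski's.
\end{proof}

\section{Positivity}\label{sec:positivity}

Before looking for blocks of gain greater than one, we recall when there are none. The relevant condition is described by the following

\begin{theorem}[Bretagnolle, Dacunha-Castelle and Krivine \cite{bdk}]\label{thm:bdk}
Let $1\leq p\leq 2$. A normed space $X$ is isometric to a subspace of $L_p$ if and only if $e^{-\|\cdot\|^p}$ is a positive definite function on $X$.
\end{theorem}

For $X=\RR$ the resulting obstruction is well known \cite{mo,eor,bhls}, and the general case is no harder.

\begin{proposition}\label{prop:positive}
Let $1\leq p\leq2$ and let $X$ be isometric to a subspace of $L_p$. Then every block in $\ell_p^m(X)$ has $g_\Lambda(x)\leq 1$ for all $x$.
\end{proposition}
\begin{proof}
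The space $\ell_p^m(X)$ also embeds in $L_p$, so $F(v)=x^{\|v\|^p}$ is positive definite on it. We may assume that there is some $t\in S_\Lambda$. For a finite set $\Phi\subset\ker h$, test positive definiteness with the coefficient $1$ on $\Phi$ and $-1$ on $t+\Phi$. This gives
\[\sum_{u,v\in\Phi}F(u-v)\geq\sum_{u,v\in\Phi}F(t+u-v).\]
Divide by $|\Phi|$ and let $\Phi$ run through growing boxes. In the limit
\[\theta_\Lambda(x)\geq\sum_{v\in\ker h}F(t+v)\geq x\,|S_\Lambda|.\qedhere\]
\end{proof}

\section{Lattices of random sums}\label{sec:random}

Let $Z$ be a symmetric random vector in $X$ which has finite support $\Omega\neq\{0\}$, and let $Z_1,Z_2,\dots$ be independent copies of it. For $a\in\RR^q$ we put
\[Z_a=a_1Z_1+\dots+a_qZ_q,\qquad \nu_p(a)=\left(\EE\|Z_a\|^p\right)^{1/p}.\]

\begin{lemma}\label{lem:random}
The function $\nu_p$ is invariant under permutations of the coordinates and non-decreasing in each $|a_i|$. It is a norm, and $(\RR^q,\nu_p)$ is isometric to a subspace of $\ell_p^m(X)$ with $m=|\Omega|^q$.
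\end{lemma}
\begin{proof}
The invariance is clear. The function is convex, and it is even in each coordinate because $Z$ is symmetric. This gives the monotonicity. In particular $\nu_p(a)\geq\nu_p(e_1)\max_i|a_i|$, so $\nu_p$ is a norm. Writing $\PP(\omega)$ for the probability that $(Z_1,\dots,Z_q)=\omega$, the embedding is
\[a\longmapsto\Big(\PP(\omega)^{1/p}\sum_i a_i\omega_i\Big)_{\omega\in\Omega^q}.\qedhere\]
\end{proof}

Thus, once $\nu_p(e_1)$ is normalized to $1$, the lattice $\ZZ^q$ with $h(a)=\sum a_i$ is a block. It has $|S_\Lambda|\geq q$ and $\ker h=A_{q-1}$. Its theta series is controlled by the next estimate.

\begin{lemma}\label{lem:theta}
Let $\gamma>0$, $K\geq1$, and let $q$ be an integer with $q^\gamma\geq 3^{(K+1)(1+\gamma)}$. Suppose that $N\colon A_{q-1}\to\RR$ satisfies
\[N(a)\geq(1+\gamma)\,s(a)\qquad\text{and}\qquad K\,N(a)\geq|a|_1\]
for all $a$. Then $\sum_{a\in A_{q-1}}(3/q)^{N(a)}\leq e$.
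\end{lemma}
\begin{proof}
Note that $q>3^{K+1}$. Set $y=(3^{K+1}/q)^{1+\gamma}$, so that $qy\leq1$. We have
\[(3/q)^{N(a)}=(3^{K+1}/q)^{N(a)}\,3^{-KN(a)}\leq y^{s(a)}\,3^{-|a|_1}.\]
The sum of the right hand side over all of $\ZZ^q$ is
\[\Big(1+2y\sum_{j\geq1}3^{-j}\Big)^q=(1+y)^q\leq e.\qedhere\]
\end{proof}

We now choose $Z$. Assume that $X$ is not Euclidean. Let $|\cdot|$ be the Euclidean norm whose unit ball is the ellipsoid of least volume containing the unit ball of $X$. The \emph{defect}
\[D(x)=\|x\|^2-|x|^2\]
is continuous, non-negative and homogeneous of degree two. By John's theorem \cite{john}, the set of contact points
\[\mathcal{C}=\{x\in X\mid \|x\|=|x|=1\}\]
spans $X$.

\begin{lemma}\label{lem:contact}
There are $u,v\in\mathcal C$ with $D(u+v)>0$.
\end{lemma}
\begin{proof}
Otherwise $\mathcal C$ contains the spherical midpoint of any two of its points that are not antipodal. Being closed and symmetric, it then contains the great circle through any two linearly independent points of $\mathcal C$. So the cone $\RR\mathcal C$ is a linear subspace. Since $\mathcal C$ spans, this cone is $X$. Hence $D=0$ and $X$ is Euclidean.
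\end{proof}

The use of sums of independent vectors to distinguish a norm from a Euclidean one goes back to Kwapie\'n \cite{kwapien}. We need a lower bound which holds for all sums of one and the same random vector.

\begin{proposition}\label{prop:gap}
Let $X$ be non-Euclidean. There are $\gamma>0$ and a finite symmetric set $\Omega$ of unit vectors such that, for $Z$ uniform on $\Omega$ and every $q$,
\begin{itemize}
\item[(1)] $\nu_2(a)\geq|a|_2$ for all $a\in\RR^q$, and
\item[(2)] $\nu_2(a)^2\geq(1+\gamma)\,s(a)$ for all $a\in A_{q-1}$.
\end{itemize}
\end{proposition}
\begin{proof}
Take $u,v$ as in Lemma \ref{lem:contact}. Let $\Omega\subseteq\mathcal C$ be a finite symmetric set which spans $X$ and contains $u$ and $v$. The $Z_i$ are independent, have mean zero and satisfy $|Z_i|=1$. Therefore
\begin{equation}\label{eq:defect}
\nu_2(a)^2=|a|_2^2+\EE D(Z_a),
\end{equation}
which proves (1).

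Put $x_0=u+v$, and choose $\rho,d>0$ such that $D(x)\geq d$ whenever $|x-x_0|\leq2\rho$. The covariance of $Z$ is non-degenerate because $\Omega$ spans. By the central limit theorem there are an integer $s_0\geq2$ and $\pi_0>0$ with
\begin{equation}\label{eq:clt}
\PP\left(\left|\frac{Z_1+\dots+Z_t}{\sqrt t}-x_0\right|<\rho\right)\geq\pi_0\qquad\text{for all }t\geq s_0/2.
\end{equation}
Fix $\sigma>0$ with $\sigma<\min\{1,\,3/s_0,\,\rho^2/4\}$.

Let $a\in A_{q-1}$ be non-zero and $s=s(a)$. If $|a|_2^2\geq(1+\sigma)s$, then (2) holds for $a$ with any $\gamma\leq\sigma$. So assume $|a|_2^2<(1+\sigma)s$. Let $I$ be the set of indices with $|a_i|\geq2$, and let $t=s-|I|$ be the number of entries $\pm1$. From
\[3|I|\leq\sum_{i\in I}(a_i^2-1)<\sigma s\]
we obtain $t>2s/3$ and
\begin{equation}\label{eq:large}
\sum_{i\in I}a_i^2<\tfrac43\sigma s<2\sigma t.
\end{equation}
Since $|a|_2^2\geq s$, it suffices by \eqref{eq:defect} to bound $\EE D(Z_a)/s$ from below.

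\smallskip
\textbf{Small support.} Suppose that $s\leq s_0$. Then $3|I|<3$, so all non-zero entries of $a$ are $\pm1$. They sum to zero, hence $s$ is even. With probability at least $|\Omega|^{-s_0}$ the $s$ terms $a_iZ_i$ are, in order, $u,v,u,-u,\dots,u,-u$. Thus
\[\EE D(Z_a)\geq|\Omega|^{-s_0}d\geq\frac{d}{s_0|\Omega|^{s_0}}\,s.\]

\smallskip
\textbf{Large support.} Suppose that $s>s_0$. Write $Z_a=U+W$ with $W=\sum_{i\in I}a_iZ_i$. Then $U$ is independent of $W$ and has the law of $Z_1+\dots+Z_t$. By \eqref{eq:large} and Markov's inequality,
\[\PP\big(|W|\geq\rho\sqrt t\big)\leq 2\sigma/\rho^2\leq\tfrac12.\]
Together with \eqref{eq:clt}, this shows that $|Z_a/\sqrt t-x_0|<2\rho$ with probability at least $\pi_0/2$. On this event $D(Z_a)\geq dt\geq ds/2$. Thus $\EE D(Z_a)\geq\pi_0ds/4$.

\smallskip
We can therefore take $\gamma=\min\{\sigma,\ d/(s_0|\Omega|^{s_0}),\ \pi_0d/4\}$, which does not depend on $q$.
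\end{proof}

\begin{remark}
The lattices of \cite{bhls} for $\ell_p^n$, $p>2$, are built from a Hadamard rotation of the checkerboard lattice. In the present language this corresponds to $X=\RR$ and pairwise independent signs $Z_i$. There the gain comes from the exponent, and it disappears at $p=2$.
\end{remark}

\section{Realized norms}\label{sec:realized}

Both theorems of the introduction are proved in the same four steps.
\begin{enumerate}
\item Choose a symmetric random vector $Z$ whose sums satisfy the two inequalities of Lemma \ref{lem:theta}.
\item Take $q$ as large as that lemma requires.
\item Realize $\ZZ^q$ as a block, and check that its gain at $x=3/q$ exceeds one.
\item Glue linearly many such blocks by Proposition \ref{prop:glue}.
\end{enumerate}
To handle different summands we need step (3) to survive a perturbation of the norm. This works because the distinguished vectors of our blocks are linearly independent, so that they can be rescaled separately.

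\begin{proposition}\label{prop:robust}
Let $X$ be non-Euclidean. There are an integer $m$ and numbers $\eta,x\in(0,1)$ with the following property. Let $p\geq2-\eta$, and let $J_j\colon X\to X_j$, $j=1,\dots,m$, be linear maps with
\[\|y\|\leq\|J_jy\|\leq(1+\eta)\|y\|\qquad\text{for all }y\in X.\]
Then $X_1\oplus_p\dots\oplus_pX_m$ contains a block with $g_\Lambda(x)\geq30/29$.
\end{proposition}
\begin{proof}
Take $\Omega$ and $\gamma$ from Proposition \ref{prop:gap}. For integral $a$ we have $\nu_2(a)^2\geq|a|_2^2\geq|a|_1$. Hence Lemma \ref{lem:theta} applies to $N=\nu_2^2$ with $K=1$. Fix an admissible $q$, and set $x=3/q$ and $m=|\Omega|^q$.

For $0\leq\delta\leq1/4$ and $a\in\ZZ^q\setminus\{0,\pm e_1,\dots,\pm e_q\}$ we have
\begin{equation}\label{eq:one}
(1-\delta)\nu_2(a)\geq\tfrac34|a|_2\geq\tfrac34\sqrt2>1.
\end{equation}
So the series
\[T(\delta)=\sum_{a\in A_{q-1}}x^{((1-\delta)\nu_2(a))^{2-\delta}}\]
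is dominated by $\sum_a x^{3|a|_2/4}$ and is continuous in $\delta$. Since $T(0)\leq e$, we can fix $0<\delta\leq1/4$ with $T(\delta)\leq2.9$. Then we choose $0<\eta\leq\delta$ such that
\[\frac{m^{\frac12-\frac1{2-\eta}}}{1+\eta}\geq1-\delta.\]

Index the spaces $X_j$ by the elements $\omega\in\Omega^q$, and define
\[b_i=m^{-1/p}\,(J_\omega\omega_i)_{\omega\in\Omega^q},\qquad b_i'=b_i/\|b_i\|\qquad(i=1,\dots,q).\]
As $\Omega$ consists of unit vectors, $1\leq\|b_i\|\leq1+\eta$. Moreover $\|\sum a_ib_i\|\geq\nu_p(a)$ for all $a\in\RR^q$. On a uniform probability space with $m$ points we have $\nu_p\geq\nu_2$ if $p\geq2$, and $\nu_p\geq m^{1/2-1/p}\nu_2$ if $p\leq2$. The monotonicity in Lemma \ref{lem:random} now gives
\begin{equation}\label{eq:perturbed}
\Big\|\sum_ia_ib_i'\Big\|\geq\frac{\nu_p(a)}{1+\eta}\geq(1-\delta)\,\nu_2(a)\qquad\text{for all }a\in\RR^q.
\end{equation}

In particular the $b_i'$ are a basis of a lattice $\Lambda$. Define $h$ by $h(b_i')=1$. The vectors $\pm b_i'$ have norm one. By \eqref{eq:one} and \eqref{eq:perturbed}, all other non-zero vectors of $\Lambda$ are longer. Hence $\Lambda$ is a block with $|S_\Lambda|=q$. Since $p\geq2-\delta$, the same two inequalities yield $\theta_\Lambda(x)\leq T(\delta)$. Therefore $g_\Lambda(x)\geq3/2.9$.
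\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Two vectors violating the parallelogram law are linearly independent. By \eqref{eq:monotone} we may therefore replace each $X_j$ by an $\varepsilon$-non-Euclidean plane inside it.

The maximum over $(x,y)\neq(0,0)$ of the ratio
\[\frac{\|x+y\|^2+\|x-y\|^2}{2(\|x\|^2+\|y\|^2)}\]
is a continuous function on the Banach--Mazur compactum of normed planes. Hence the $\varepsilon$-non-Euclidean planes form a compact set $\mathcal K$. For $X\in\mathcal K$ let $m(X)$ and $\eta(X)$ be given by Proposition \ref{prop:robust}. The planes at Banach--Mazur distance less than $1+\eta(X)$ from $X$ form an open neighborhood of $X$. Finitely many of these neighborhoods, say $M$, cover $\mathcal K$. Let $m_0$ be the largest of the corresponding numbers $m(X)$, and $\eta_0$ the smallest of the $\eta(X)$. These constants depend only on $\varepsilon$.

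At least $n/M$ of the planes $X_j$ lie in one neighborhood, with center $X$. From them we form $k=\lfloor n/(Mm_0)\rfloor$ disjoint groups of $m(X)$ planes. For $p\geq2-\eta_0$, Proposition \ref{prop:robust} provides a block in the sum of each group, of gain at least $30/29$ at a common value of $x$. By Proposition \ref{prop:glue} and \eqref{eq:monotone},
\[\kappa(X_1\oplus_p\dots\oplus_pX_n)\geq\max\{2,(30/29)^k\}\geq(30/29)^{(k+1)/2}\geq(30/29)^{n/(2Mm_0)}.\]
The theorem follows with $c=\min\{\eta_0,\ \log(30/29)/(2Mm_0)\}$.
\end{proof}

For the second theorem, $Z$ is a random walk stopped at a well chosen time.

\begin{proof}[Proof of Theorem \ref{thm:mixed}]
Set $\alpha=p/r>1$ and fix $1<\beta<\alpha$. Let
\[\gamma=2^{\beta-1}-1,\qquad K=\sum_{j\geq1}j^{-p},\qquad T=(e^\alpha C^p)^{1/(\alpha-\beta)}.\]
Choose $q$ as in Lemma \ref{lem:theta} and an integer $m\geq qT$. By hypothesis there are $y_1,\dots,y_m\in X$ with
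\[|b|_r\leq\Big\|\sum_ib_iy_i\Big\|\leq C|b|_r\qquad\text{for all }b\in\RR^m.\]

Let $Y_1,Y_2,\dots$ be independent and uniform on $\{\pm y_1,\dots,\pm y_m\}$, and put $f(t)=\EE\|Y_1+\dots+Y_t\|^p$. Denote by $U$ the number of indices $i$ which occur exactly once among the first $t$ steps. For $1\leq t\leq m$ we have $\EE U=t(1-1/m)^{t-1}\geq t/e$. Jensen's inequality gives
\[f(t)\geq\EE\,U^\alpha\geq(t/e)^\alpha.\]
Let $t_0\in\{1,\dots,m\}$ minimize $f(t)/t^\beta$. Then
\[e^{-\alpha}t_0^{\alpha-\beta}\leq f(t_0)/t_0^\beta\leq f(1)\leq C^p,\]
so $t_0\leq T$ and $qt_0\leq m$. By minimality,
\[f(st_0)\geq s^\beta f(t_0)\qquad\text{for }1\leq s\leq q.\]

Take $Z=f(t_0)^{-1/p}(Y_1+\dots+Y_{t_0})$ and $N=\nu_p^p$. Then $N(e_1)=1$ and $N(e_1+\dots+e_s)\geq s^\beta$ for $s\leq q$. For $a\in\ZZ^q$ and $j\geq1$, let $s_j$ be the number of entries with $|a_i|\geq j$. Lemma \ref{lem:random} gives
\[N(a)\geq j^ps_j^\beta\geq j^ps_j.\]
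Consequently $|a|_1=\sum_js_j\leq KN(a)$. A non-zero $a\in A_{q-1}$ has $s(a)\geq2$, and hence $N(a)\geq s(a)^\beta\geq(1+\gamma)s(a)$. By Lemma \ref{lem:theta} the block $\ZZ^q$ has gain at least $3/e>1$ at $x=3/q$. Corollary \ref{cor:glue} concludes the proof.
\end{proof}

\appendix

\section{Locally dense lattices}\label{app:dense}

If one asks only for many lattice points in a ball of radius less than the minimum, then the obstruction of \S\ref{sec:positivity} is the only one for every $p\leq2$. For $\ell_p^n$ with $p>2$, lattices of this kind are constructed in \cite{as,agmz,bhls}. The comparison of lattice sums through the Fourier transform goes back to \cite{mo,eor}.

\begin{theorem}\label{thm:dense}
Let $1\leq p\leq2$, and assume that $X$ is not isometric to a subspace of $L_p$. There are $\alpha<1$ and $c>0$ such that, for all large $n$, some lattice $L\subset\ell_p^n(X)$ has at least $e^{cn}$ points in a closed ball of radius $\alpha\min(L)$. In particular
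\[\kappa\big(\ell_p^n(X)\oplus_\infty\RR\big)\geq e^{cn}.\]
\end{theorem}
\begin{proof}
\textbf{A negative frequency.}
Let $f=e^{-\|\cdot\|^p}$ on $X$ and $\hat f(\xi)=\int f(y)e^{-2\pi i\xi(y)}\,dy$ for $\xi\in X^*$. The function $\hat f$ is real and even. It is $O(\|\xi\|^{-1})$, because $f$ is Lipschitz with integrable gradient. By Theorem \ref{thm:bdk}, $f$ is not positive definite, so $\hat f(\xi_0)<0$ for some $\xi_0$.

There is also $\xi_1\neq0$ with
\begin{equation}\label{eq:dominant}
\hat f(\xi_1)>\sup_{j\geq2}|\hat f(j\xi_1)|.
\end{equation}
To see this, fix $\xi'\neq0$ and put $\varphi(u)=\hat f(u\xi')/\hat f(0)$. This is the characteristic function of a symmetric density of finite variance. So $\varphi$ is positive and strictly decreasing on some interval $[0,\delta]$, and $\sup_{u\geq\delta}|\varphi(u)|<1$. Then $\xi_1=u\xi'$ satisfies \eqref{eq:dominant} for all small $u>0$.

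On $V=\ell_p^m(X)$ consider $F=e^{-\|\cdot\|^p}$ and the linear form $\xi=(\xi_0,\xi_1,\dots,\xi_1)$. We have $\hat F(j\xi)=\hat f(j\xi_0)\hat f(j\xi_1)^{m-1}$. By \eqref{eq:dominant} and dominated convergence,
\[\hat f(\xi_1)^{1-m}\sum_{j\in\ZZ\text{ odd}}\hat F(j\xi)\longrightarrow2\hat f(\xi_0)\qquad(m\to\infty).\]
Fix $m\geq3$ for which the sum is negative.

\smallskip
\textbf{A heavy coset.}
Choose $w\in V$ with $\xi(w)=1$, and set $G(u)=\int_{\ker\xi}F(uw+y)\,dy$, with the measure normalized so that $\hat G(u)=\hat F(u\xi)$. Both $G$ and $\hat G$ are continuous and $O(u^{-2})$ at infinity. Poisson summation gives
\[\sum_{j\in\ZZ}G(j)-\sum_{j\in\ZZ}G(j+\tfrac12)=2\sum_{j\text{ odd}}\hat G(j)<0.\]
Since $F$ is continuous and decays exponentially, we may replace the integrals by Riemann sums over a sufficiently fine lattice $K$ of full rank in $\ker\xi$. For $\Lambda=\ZZ w\oplus K$ we obtain
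\[\theta_1:=\sum_{v\in w/2+\Lambda}F(v)>\sum_{v\in\Lambda}F(v)=:\theta_0.\]

\smallskip
\textbf{Sparsification.}
Let $E>0$ be the mean of $\|v\|^p$ for the probability measure $F/\theta_1$ on $w/2+\Lambda$. Choose $\sigma>0$ with $3\sigma<\log(\theta_1/\theta_0)$. By the law of large numbers, for large $k$ the vectors $v\in(w/2+\Lambda)^k$ with $\big|\|v\|^p-Ek\big|\leq\sigma k$ carry at least half of the product measure. Hence there are at least $\frac12\theta_1^ke^{(E-\sigma)k}$ of them.

On the other hand, $\Lambda^k$ has at most $\theta_0^ke^{(E+2\sigma)k}$ vectors with $\|v\|^p\leq(E+2\sigma)k$. Lemma \ref{lem:sparse} yields a sublattice $L\subseteq\Lambda^k$ with $\min(L)^p>(E+2\sigma)k$. By the bound on its index, some coset $t+L$ contains at least
\[\tfrac14\left(e^{-3\sigma}\theta_1/\theta_0\right)^k\]
vectors with $\|v\|^p\leq(E+\sigma)k$. Taking $k=\lfloor n/m\rfloor$ proves the first assertion, with $\alpha^p=(E+\sigma)/(E+2\sigma)$.

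Finally, consider the lattice in $\ell_p^n(X)\oplus_\infty\RR$ generated by $L\times\{0\}$ and $(t,\min(L))$. Its minimum is $\min(L)$. Each of the vectors $v\in t+L$ just counted gives a shortest vector $(v,\min(L))$.
\end{proof}

\end{document}
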